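# Critical Set of Period Doubling in Area-Preserving Maps with Long- and Short-Range Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study in-phase period doubling in a ring of $N$ area-preserving Hénon maps, each coupled linearly to its $2K$ nearest neighbors. It has been reported that every non-global coupling destroys all critical points except the one at zero coupling. We prove that this is false, and that the outcome depends on the coupled fraction $r=(2K+1)/N$ of the ring. For global coupling the critical couplings form a set of positive Lebesgue measure. A non-global coupling keeps all of this set apart from a portion of measure $O((1-r)^\kappa)$, with $\kappa>0$, uniformly in $N$. For $r\le 2/3$, and for nearest-neighbor coupling with any $N\ge4$, only zero coupling is critical. The proofs use no numerical experiments and no universality hypothesis.

## I. INTRODUCTION

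The standard model of conservative period doubling is Hénon's area-preserving map [1],
$$x(t+1)+x(t-1)=1-a\,x(t)^2. \tag{1.1}$$
Its stable orbits of period $2^n$ replace one another at parameter values that accumulate at $a^*\simeq4.136$, with universal scaling [2,3]. The associated renormalization fixed point was constructed with computer assistance in [4], and its geometry was studied further in [5].

Coupling two such maps adds a second parameter $c$. Numerical and approximate renormalization studies [6–9] found that the stable regions of the in-phase orbits form a tree in the $(a,c)$ plane. Its infinite branches, called bifurcation routes, end on a Cantor set of critical points $(a^*,c)$.

Kim [10] asked what remains of this picture in a ring of $N$ maps with coupling range $K$. He showed that global coupling reproduces the two-map diagram. For every non-global coupling he concluded that only the route ending at $(a^*,0)$ survives. This conclusion rests on the first four levels of the diagram for $N=4$, $K=1$, and on the expectation that other ranges behave alike. We know of no later proof or correction, and of no result on the measure of the critical set.

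We show here that the conclusion holds for short ranges and fails for long ones. The model is defined in Sec. II. Explicit bounds on the uncoupled cascade are derived in Sec. III, and stability is reduced to a band spectrum in Sec. IV. The main results are obtained in Sec. V. The critical set for global coupling has measure greater than $0.09$. This bound persists for non-global coupling once $r=(2K+1)/N$ exceeds a constant $r_0<1$ that does not depend on $N$, so that uncountably many routes survive. For $r\le2/3$, and for Kim's example $N=4$, the critical set is a single point. Section VI contains a summary.

## II. COUPLED AREA-PRESERVING MAPS

We consider the linearly coupled ring of [10],
$$x_m(t+1)+x_m(t-1)=1-a\,x_m(t)^2+\frac{c}{2K+1}\sum_{l=-K}^{K}\,[x_{m+l}(t)-x_m(t)], \tag{2.1}$$
with $m$ taken modulo $N$. The coupling is non-global when $r=(2K+1)/N<1$. For global coupling the average runs over all $N$ maps.

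An in-phase orbit has $x_m(t)=x(t)$ for all $m$, where $x(t)$ solves (1.1). We write $X_t=ax(t)$. As in [10], a periodic orbit is called stable if all its multipliers have modulus one.

In Sec. III we construct the doubling points $3=a_1<a_2<\cdots\to a^*$ and the cascade orbit $X(a)$, which has period $2^n$ for $a_n<a\le a_{n+1}$. A coupling $c$ is *critical* if $(a^*,c)$ is a limit of points $(a,c')$, $a<a^*$, at which the in-phase orbit $X(a)$ is stable. Every bifurcation route ends at such a point. The set of critical couplings is denoted by $\mathcal C_{N,K}$, and by $\mathcal C_G$ for global coupling.

Below, $|\cdot|$ applied to a set is Lebesgue measure, and $C$ stands for absolute constants. All decimals are rounded bounds that can be checked by hand.

## III. PERIOD DOUBLING OF IN-PHASE ORBITS

In this section we prepare the estimates on the uncoupled cascade that are needed later. We require explicit constants for (1.1) itself, whereas [4,5] treat a neighborhood of the fixed point, so we derive them directly. We renormalize generating functions as in [4], taking the quadratic map as reference as in Helleman's approximate scheme [11].

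### A. Generating functions

Put $u_t=X_t-1$ and $p=a-3$. Then (1.1) becomes
$$L_2(u_{t-1},u_t)+L_1(u_t,u_{t+1})=0, \tag{3.1}$$
$$L(u,v)=\tfrac12\sigma^2+\tfrac16(u^3+v^3)-\tfrac12p\sigma+R(u,v),\qquad\sigma=u+v, \tag{3.2}$$
with $R=0$. Subscripts on $L$ and $R$ denote partial derivatives. Define the complex domains
$$\Omega=\{|u|,|v|<1.45,\ |\sigma|<0.6\},\quad \mathcal D=\{|p-1.13|<1.15\},\quad \mathcal D_0=\{|p-1.13|\le0.28\}.$$

A family (3.2) is *admissible* if it is holomorphic on $\Omega\times\mathcal D$, real for real arguments, symmetric in $(u,v)$, and satisfies two conditions. First, $R=\frac16\gamma\sigma^3$ plus terms of order at least four, with $|\gamma|\le0.045$. Second,
$$|L_{1122}|\le b_0=0.011,\quad |L_{1112}-L_{1122}|\le b_1=0.0035,\quad |L_{1111}-L_{1122}|\le b_2=0.013. \tag{3.3}$$
The Hénon family is admissible.

If $|u|\le U$, $|v|\le V$, $|\sigma|\le W$, Taylor's formula gives
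$$\begin{aligned}
|R_1|&\le\tfrac12|\gamma|W^2+\tfrac16[b_0W^3+b_2U^3+b_1(3U^2V+V^3)],\\
|R_{11}|&\le|\gamma|W+\tfrac12[b_0W^2+b_2U^2+2b_1UV],\\
|R_{12}|&\le|\gamma|W+\tfrac12[b_0W^2+b_1(U^2+V^2)].
\end{aligned} \tag{3.4}$$
It also gives $R_{ijk}=\tilde\gamma+\epsilon_{ijk}$, where $|\tilde\gamma-\gamma|\le b_0W$, $|\epsilon_{111}|\le b_2U+b_1V$ and $|\epsilon_{112}|\le b_1U$. The remaining bounds follow by symmetry. On two bidiscs $B\subset B'\subset\Omega$ centered at $(-1,1.032)$, the moduli are bounded as follows.

| | $B$ | $B'$ |
|---|---|---|
| radii | 0.018, 0.084 | 0.42, 0.133 |
| $U,V,W$ | 1.018, 1.116, 0.134 | 1.42, 1.165, 0.585 |
| $R_1,R_2$ | 0.0056, 0.0063 | –, 0.0166 |
| $R_{11},R_{12},R_{22}$ | 0.0169, 0.0102, 0.0183 | 0.048, 0.0342, 0.043 |
| $\tilde\gamma-\gamma$ | 0.0015 | 0.0065 |
| $\epsilon_{111},\epsilon_{112},\epsilon_{122},\epsilon_{222}$ | 0.0172, 0.0036, 0.004, 0.0181 | –, 0.005, 0.0041, 0.0202 |

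### B. One doubling step

We show that eliminating the odd sites turns an admissible family into another one. We use the fact that a holomorphic map of a bounded domain into a compact subset of itself has exactly one fixed point, which is attracting [12]. The fixed point therefore depends holomorphically on parameters. Square roots are estimated by
$$|\sqrt{4.13+e}-\sqrt{4.13}|\le\sqrt{4.13}-\sqrt{4.13-|e|}.$$

Let $p\in\mathcal D_0$ and $a=p+3$. The equations $L_{11}(x,z)=L_2(x,z)=0$ read
$$x=-1-R_{11},\qquad (1+z)^2=a+2R_{11}-2R_2 .$$
The last expression is within $0.3264$ of $4.13$. Hence there is a unique solution $(x_0,z_0)$ in $B$, with $|x_0+1|\le0.0169$ and $|z_0-1.032|\le0.0822$. At this point put
$$\zeta_0=\frac{L_{12}}{2L_{22}},\qquad T=L_{111}-2\zeta_0L_{112},\qquad \lambda=-\frac{\zeta_0L_{12}}{T}.$$
Since $|L_{22}-2.032|\le0.1005$ and $T=1+\tilde\gamma(1-2\zeta_0)+\epsilon_{111}-2\zeta_0\epsilon_{112}$, we get
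$$\begin{gathered}|\zeta_0-0.246|\le0.0156,\qquad |T-1|\le0.0445,\qquad |\lambda|\le0.277,\\ |\lambda/T|\le0.29,\qquad |\lambda T|\le0.265,\qquad |\lambda^2T-0.0605|\le0.0126.\end{gathered} \tag{3.5}$$

For $(u,v)\in\Omega$ put $x=x_0+\lambda u$ and $y=x_0+\lambda v$. Then $|x+1|,|y+1|\le0.42$ and $|x+y+2|\le0.2$. Let $G=L(x,z)+L(y,z)$. The equation $G_z=0$ reads
$$(1+z)^2=a-(x+y+2)-R_2(x,z)-R_2(y,z),$$
and its right side is within $0.5132$ of $4.13$. It has a unique solution $z=Z(x,y)$ with $(x,z),(y,z)\in B'$, and $|Z-1.032|\le0.1307$.

Write $d=G_{zz}$, $\zeta_1=-Z_x=L_{12}(x,z)/d$ and $\zeta_2=-Z_y$. Then
$$|d-4.064|\le0.348,\quad |\zeta_i|\le\zeta:=0.279,\quad |1-\zeta_i|\le\omega:=0.787,\quad |\zeta_1-\zeta_2|\le0.0123. \tag{3.6}$$
The last bound uses $|L_{112}|\le0.0565$ and $|x-y|\le0.8033$.

Set $\tilde L(x,y)=G(x,y,Z)$ and $L'(u,v)=[\tilde L(x,y)-\tilde L(x_0,x_0)]/(\lambda^3T)$. With $e_1=(1,0,-\zeta_1)$, $e_2=(0,1,-\zeta_2)$ and $H_{ij}=D^3G[e_i,e_j,\partial_z]$, implicit differentiation gives $Z_{ij}=-H_{ij}/d$ and
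$$\begin{gathered}\tilde L_{ij}=D^2G[e_i,e_j],\qquad \tilde L_{ijk}=D^3G[e_i,e_j,e_k],\\ \tilde L_{ijkl}=D^4G[e_i,e_j,e_k,e_l]-(H_{ij}H_{kl}+H_{ik}H_{jl}+H_{il}H_{jk})/d .\end{gathered} \tag{3.7}$$
At $(x_0,x_0)$ we find $\tilde L_{11}=\tilde L_{12}=\lambda T$ and $\tilde L_{111}-\tilde L_{112}=T$. Thus $L'$ has the form (3.2), with
$$p'=-\frac{2L_1(x_0,z_0)}{\lambda^2T},\qquad T\gamma'=-2\zeta_0^3(1+\epsilon_{222})-\tilde\gamma\zeta_0(1-\zeta_0)(1-2\zeta_0)-\zeta_0\epsilon_{112}+3\zeta_0^2\epsilon_{122}.$$
Expansion about $0.246$ gives $|\zeta_0(1-\zeta_0)(1-2\zeta_0)|\le0.0964$. Hence $|T\gamma'|\le0.0427$ and $|\gamma'|<0.045$.

To verify (3.3), mark values at $(x,z)$ and $(y,z)$ by superscripts $(1)$ and $(2)$. Let $\delta_i=H_{ii}-H_{12}$. Then
$$\begin{aligned}
H_{12}&=\zeta_1\zeta_2G_{zzz}-\zeta_2L^{(1)}_{122}-\zeta_1L^{(2)}_{122},\\
\delta_1&=L^{(1)}_{112}-\zeta_1\big(L^{(1)}_{122}-L^{(2)}_{122}\big)+(\zeta_1-\zeta_2)\big(\zeta_1G_{zzz}-L^{(1)}_{122}\big),
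\end{aligned}$$
and symmetrically for $\delta_2$. Collecting the terms in $\tilde\gamma$ gives
$$\begin{aligned}
|H_{12}|&\le2.0404\,\zeta^2+2(0.0515)\zeta\omega+2(0.0041)\zeta\le0.184,\\
|\delta_i-\gamma|&\le0.0065(\omega+\zeta)+0.005+2(0.0041)\zeta+0.0123(0.654)\le0.0223.
\end{aligned} \tag{3.8}$$
The quadratic terms of (3.7) for $\tilde L_{1122}$, $\tilde L_{1112}-\tilde L_{1122}$ and $\tilde L_{1111}-\tilde L_{1122}$ have the numerators
$$H_{11}H_{22}+2H_{12}^2,\qquad H_{12}(2\delta_1-\delta_2)-\delta_1\delta_2,\qquad H_{12}(5\delta_1-\delta_2)+\delta_1(3\delta_1-\delta_2).$$
By (3.8) their moduli are at most $0.1309$, $0.0252$ and $0.0699$. The $D^4G$ terms for the indices $1122$, $1112$ and $1111$ are bounded by
$$\begin{aligned}
2b_0\omega^2\zeta^2+4b_1\zeta^3+2b_2\zeta^4&\le0.0016,\\
b_0(\omega^3\zeta+\omega\zeta^3)+b_1(\zeta+4\zeta^3)+2b_2\zeta^4&\le0.0032,\\
b_0(\omega^4+\zeta^4)+4b_1(\zeta+\zeta^3)+b_2(1+2\zeta^4)&\le0.0217.
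\end{aligned}$$
Since $D^4L'=(\lambda/T)D^4\tilde L$ and $|d|\ge3.716$, the three quantities in (3.3) for $L'$ are at most
$$\begin{aligned}
0.29\,(0.0016+0.1309/3.716)&<b_0,\\
0.29\,(0.0048+0.0252/3.716)&<b_1,\\
0.29\,(0.0233+0.0699/3.716)&<b_2.
\end{aligned}$$

It remains to change the parameter. Let $\phi(a)=a-2\sqrt a$. At $(x_0,z_0)$,
$$-2L_1=a-2(1+z_0)-R_{11}^2-2R_1,\qquad |1+z_0-\sqrt a|\le0.0464/3.91,$$
so $|2L_1+\phi(a)|\le0.0353$. For $q\in\mathcal D$, (3.5) gives $|q\lambda^2T-\phi(4.13)|\le0.1012$. On the boundary of $\mathcal D_0$,
$$|\phi(a)-\phi(4.13)|=0.28\,\Big|1-\frac{2}{\sqrt a+\sqrt{4.13}}\Big|>0.139>0.0353+0.1012 .$$
By Rouché's theorem, $p'=q$ has exactly one solution $p=h(q)$ in $\mathcal D_0$. The map $h:\mathcal D\to\mathcal D_0$ is holomorphic and injective. It is increasing on the real axis, by the signs at the two real boundary points. Parametrized by $q$, the family $L'$ is admissible.

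### C. The orbit of period 2

Let $0\le p\le1.15$, and write $u=s-\tau$, $v=s+\tau$, $w=\tau^2$. Then $L=2s^2+s^3/3+sw-ps+R$ is holomorphic in $(s,w)$. Its critical points with $w>0$ are period-2 solutions of (3.1). They are the fixed points of
$$\Psi(s,w)=(s-L_w,\ w-L_s+4L_w)=(-R_w,\ p-s^2-R_s+4R_w).$$

On the bidisc $|s|<0.01$, $|w|<1.3$, (3.4) gives $|R_s|\le0.0138$ and $|R_{ij}|\le0.0142$. The terms with $\gamma$ and $b_0$ cancel in $R_{\tau\tau}$, so $|R_{\tau\tau}|\le(b_2+4b_1)(|s|+|\tau|)^2$. Integrating in $\tau$,
$$|R_w|\le0.0135\,(|s|^2+|s\tau|+|\tau|^2/3)\le0.0061 .$$
Hence $\Psi$ has a unique fixed point, with $|w-p|\le0.04$. It is the origin when $p=0$. Conversely $w=0$ forces $s=0$ and $p=0$, so $w>0$ for $p>0$. We take $\tau>0$.

The stability index (the trace of the monodromy matrix) is $\rho_0=4L_{11}L_{22}/L_{12}^2-2$. Since the fixed point attracts, $\det(I-D\Psi)>0$. This says that the Hessian determinant of $L$ in $(s,w)$ is negative. For $w>0$ it follows that $L_{11}L_{22}<L_{12}^2$, so $\rho_0<2$.

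We have $L_{22}>0$. Moreover $L_{11}=1+u+R_{11}$ is positive for $p\le0.85$ and negative for $p=1.15$. At a zero of $L_{11}$ the point $(u,v)$ lies in $B$, so it equals $(x_0,z_0)$, and $L_1=0$ means $p=h(0)$. The orbit is therefore born at $p=0$, has $|\rho_0|<2$ for $0<p<h(0)$, and reaches $\rho_0=-2$ at $p=h(0)$. There it coincides with the fixed point $u=0$ of $L'$.

### D. The cascade

Iterate Sec. III B from the Hénon family. This gives admissible families $L^{(k)}$ with parameters $p_k=h_k(p_{k+1})$. Put $a_1=3$ and $a_n=3+h_0\circ\cdots\circ h_{n-2}(0)$. These values increase to a limit $a^*$.

For $a_n\le a\le a_{n+1}$ let $u^{(n-1)}$ be the period-2 orbit of $L^{(n-1)}$, with $s-\tau$ at the even sites. Define downward
$$u^{(k)}_{2t}=x_0+\lambda u^{(k+1)}_t,\qquad u^{(k)}_{2t+1}=Z\big(u^{(k)}_{2t},u^{(k)}_{2t+2}\big). \tag{3.9}$$
Each $u^{(k)}$ solves (3.1) for $L^{(k)}$, is even in $t$, and has its consecutive pairs in $\Omega$. Linearized solutions correspond one to one under (3.9), so $\rho_0$ is unchanged. Thus $X(a)=1+u^{(0)}$ is the cascade orbit, and it is continuous in $a$. Two estimates on it will be needed.

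First, let $O_{k,m}$ be the sum, over the residue classes modulo $2^{m-k}$, of the diameter of the set of values $u^{(k)}_t$, where $t$ runs through the class and $a$ through $[a_m,a^*)$. Then $O_{m-1,m}\le5.8$.

By the Schwarz–Pick lemma each $h_k$ contracts the hyperbolic metric of $\mathcal D$ by $\theta=0.28/1.15$. Hence $p_{k+1}$ ranges over a subinterval of $[0,1.41]$ of length at most $C\theta^{m-k}$. The maps (3.9) are bounded and holomorphic in $p_{k+1}\in\mathcal D$, so they are uniformly Lipschitz in this parameter. Since $|\lambda|(1+2\zeta)\le0.432$,
$$O_{k,m}\le0.432\,O_{k+1,m}+C(2\theta)^{m-k},\qquad\text{and so}\qquad O_{0,m}\le C(0.49)^m. \tag{3.10}$$

Second, fix $a$ and let $\Delta_j^{(k)}=2^j\langle|u^{(k)}_t-u^{(k)}_{t+2^j}|\rangle$, where the brackets denote the mean over $t$. At level $n-1$ we have $\Delta_0=2\tau<2.2$ and $\Delta_j=0$ for $j\ge1$. At lower levels the mean of $u^{(k+1)}$ has modulus at most $0.3$, so $\Delta_0^{(k)}\le1.165+1.017+0.277(0.3)<2.27$.

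Equation (3.9) gives $\Delta_j^{(k)}\le0.432\,\Delta_{j-1}^{(k+1)}$. For $j=1$ the symmetry of $Z$ improves this, because two successive odd sites share an even neighbor:
$$\Delta_1^{(k)}\le0.277\big(\Delta_0^{(k+1)}+\tfrac12\zeta\,\Delta_1^{(k+1)}\big).$$
By downward induction,
$$\Delta_0^{(k)}\le2.27,\qquad \Delta_j^{(k)}\le0.655\,(0.432)^{j-1}\quad(j\ge1). \tag{3.11}$$

## IV. STABILITY OF IN-PHASE ORBITS

In this section we express stability through one band spectrum and estimate how far its edges move. As in [10,13], we linearize (2.1) and pass to spatial Fourier modes. Mode $j$ obeys
$$(J\xi)_t:=\xi_{t+1}+\xi_{t-1}+2X_t\xi_t=-cS_j\xi_t, \tag{4.1}$$
where $S_0=0$ and, for $1\le j\le N/2$,
$$S_j=\frac4{2K+1}\sum_{k=1}^K\sin^2\frac{\pi jk}{N}=1-\frac{\sin\pi rj}{rN\sin(\pi j/N)} . \tag{4.2}$$
For global coupling $S_j=1$ for all $j\ne0$.

Regard $J=J(a)$ as a Schrödinger operator on $\ell^2(\mathbb Z)$, with spectrum $\Sigma(a)$. For a potential of period $q$, the equation $J\xi=\nu\xi$ has stability index in $[-2,2]$ exactly when $\nu$ is in the spectrum. The spectrum consists of $q$ bands, whose edges are the eigenvalues of the $q\times q$ restrictions with periodic and antiperiodic boundary conditions [14]. Since $0\in\Sigma(a)$ along the cascade,
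$$X(a)\ \text{is stable at coupling } c\iff -cS_j\in\Sigma(a)\ \text{ for all } j\neq0. \tag{4.3}$$

By (3.10), $X(a)$ converges uniformly as $a\to a^*$. Let $\Sigma^*$ be the spectrum of the limiting operator. Its Hausdorff distance from $\Sigma(a)$ is at most $C(0.49)^m$ for $a\ge a_m$. Consequently $\mathcal C_G=-\Sigma^*$.

For $a_m\le a\le a_{m+1}$ we have $X^-\le X(a)\le X^+$, where $X^\pm$ are the $2^m$-periodic upper and lower envelopes of the values entering $O_{0,m}$. By the min–max principle each band edge stays between the corresponding edges for $X^-$ and $X^+$. Taking traces, all the edges stay in a set $\mathcal G_m$ such that
$$\mathcal G_m\ \text{is a union of } 2^{m+1}\ \text{intervals},\qquad |\mathcal G_m|\le4O_{0,m}\le C(0.49)^m. \tag{4.4}$$
A point of $\Sigma(a_m)$ that lies in no $\mathcal G_l$ with $l\ge m$ is never reached by an edge. It therefore belongs to $\Sigma(a)$ for all $a\in[a_m,a^*)$.

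## V. CRITICAL BEHAVIOR OF PERIOD DOUBLINGS

We can now state the main results.

**(A)** For global coupling, $|\mathcal C_G|\ge0.099$.

**(B)** There are absolute constants $C,\kappa>0$ with the following property. For every non-global coupling there are a level $m$ and a set $Y\subset\mathcal C_G$ with
$$|\mathcal C_G\setminus Y|\le C(1-r)^\kappa,$$
such that, for each fixed $c\in Y$, the in-phase orbit is stable for all $a\in[a_m,a^*)$. In particular there is $r_0<1$ such that $|\mathcal C_{N,K}|>0.09$ whenever $r\ge r_0$. Explicitly, $|\mathcal C_{N,K}|>0.01$ for every even $N\ge5000$ with $K=N/2-1$.

**(C)** If $r\le2/3$ or $(N,K)=(4,1)$, then $\mathcal C_{N,K}=\{0\}$. More precisely, stability of the cascade orbit of period $2^n$, $n\ge3$, requires $|c|S_1\le6.02\,(0.265)^{n-3}$.

### A. Global Coupling

We bound the measure lost between successive periodic approximations. This strategy is used in [15] with supremum norms. Here we need $\ell^1$ norms and a cancellation between even and odd sites.

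Let $a\ge a_3$. The first renormalization step is explicit: $x_0=-1$, $\lambda=-1/(2\sqrt a)$ and $p_1=4a(a-2\sqrt a)$. Since $p_1\in\mathcal D_0$, we get $4.1\le a\le4.17$ and $|\lambda|\le0.247$. The sequence $y_t=X_{2t}=\lambda u^{(1)}_t$ satisfies
$$|y_t|\le0.36,\qquad |y_t+y_{t+1}|\le0.15. \tag{5.1}$$

For any periodic $y$ satisfying (5.1), define a potential by
$$X_{2t}=y_t,\qquad X_{2t+1}=\sqrt{a-y_t-y_{t+1}}\in[1.987,2.079].$$
For the true $y$ this recovers the orbit. By min–max on the two sublattices, half of the bands lie in $[3.97,6.2]$ and the others lie below $0.72$. Call the upper part $\Sigma^+[y]$.

Move $y$ along a line segment. For a normalized eigenvector $\xi$ belonging to an upper band edge $\nu$, first-order perturbation theory gives
$$\dot\nu=\sum_{t\ \mathrm{even}}\dot X_t\Big[2\xi_t^2-\frac{\xi_{t+1}^2}{X_{t+1}}-\frac{\xi_{t-1}^2}{X_{t-1}}\Big].$$
The eigenvalue equation at an even site gives $2\xi_t^2\le0.38(\xi_{t+1}^2+\xi_{t-1}^2)$. The bracket therefore lies between $-(\xi_{t+1}^2+\xi_{t-1}^2)/1.987$ and $0$. Sum over orthonormal eigenvectors and over both boundary conditions. The total motion of the upper edges is then at most $2.014$ times the $\ell^1$ change of $y$ over one period.

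Let $y^{[j]}$ be the average of the true $y$ over shifts by multiples of $2^j$. These averages satisfy (5.1), and they equal $y$ for large $j$. The $\ell^1$ distance from $y^{[j]}$ to $y^{[j+1]}$ over $2^{j+1}$ sites is at most $0.247\,\Delta^{(1)}_j$. By (3.11),
$$\big|\Sigma^+[y^{[j]}]\setminus\Sigma^+[y^{[j+1]}]\big|\le0.326\,(0.432)^{j-1},\qquad j\ge1. \tag{5.2}$$
These bounds sum to less than $0.574$.

The sequence $y^{[1]}$ takes two values $y_0,y_1$, so the odd sites carry a single value $X_o$. Put $\nu=2X_o+e$ and $g_i=2X_o-2y_i$. Eliminating the even sites shows that $\Sigma^+$ corresponds to $0\le e\le e_*$ with one gap removed. The gap lies between $f(g_0)$ and $f(g_1)$, where
$$f(g)=\tfrac12\big(\sqrt{g^2+8}-g\big),\qquad e_*=\frac2{e_*+g_0}+\frac2{e_*+g_1}.$$
The mean of $g_0$ and $g_1$ lies in $[3.824,4.308]$, and $|g_0-g_1|\le2(0.247)(2.27)<1.122$. Convexity gives $e_*(e_*+4.308)\ge4$, so $e_*\ge0.785$. Since $f$ is convex and decreasing, the gap has length at most $f(3.26)-f(4.39)<0.112$. Hence
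$$|\Sigma^+[y^{[1]}]|\ge0.673. \tag{5.3}$$
Equations (5.2) and (5.3) give $|\Sigma(a)|\ge0.099$ for all $a\in[a_3,a^*)$. Measure is upper semicontinuous under Hausdorff convergence of compact sets, and (A) follows.

### B. Non-global Coupling of Long Range

By (4.3), the whole set $\{-cS_j\}$ must avoid the gaps, although its size grows with $N$. This is possible because the $S_j$ accumulate at $1$. The covering argument below is of the kind used to place one Cantor set inside another [16].

Put $\varepsilon=1-r$. After enlarging $C$ we may assume $\varepsilon\le0.1$. Since $|\sin\pi rj|=|\sin\pi\varepsilon j|$ and $N\sin(\pi j/N)\ge2j$, (4.2) gives
$$|S_j-1|\le\min(1/j,\ \pi\varepsilon). \tag{5.4}$$

Let $Y$ be the set of $c\in\mathcal C_G$ for which every $-cS_j$, $j\ne0$, lies in $\Sigma(a_m)$ and in no $\mathcal G_l$ with $l\ge m$. By Sec. IV the orbit is stable on $[a_m,a^*)$ for every $c\in Y$. A point $c\in\mathcal C_G$ can fail to be in $Y$ in two ways.

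First, some $-cS_j$ may lie outside $\Sigma(a_m)$. Then $-c$ is within $C(0.49^m+\varepsilon)$ of one of the $2^{m+1}$ band edges. Such $c$ have measure at most $C(0.98^m+2^m\varepsilon)$.

Second, some $-cS_j$ may lie in $\mathcal G_l$. Choose an integer $M$. The modes $j\le M$ exclude measure at most $CM(0.49)^l$. For $j>M$, (5.4) places $-c$ within $C/M$ of $\mathcal G_l$. By (4.4), all these modes together exclude at most $C(0.49^l+2^l/M)$. Taking $M=\lceil(2/0.49)^{l/2}\rceil$ gives a total of at most $C(0.98)^{l/2}\le C(0.99)^l$, independently of $N$. This step needs the rate in (4.4) to be below $1/2$.

Summing over $l\ge m$,
$$|\mathcal C_G\setminus Y|\le C(0.99^m+2^m\varepsilon).$$
Choosing $2^m$ comparable to $\varepsilon^{-1/2}$ proves the first part of (B). Each $c\in Y$ yields an infinite chain of connected stable regions ending at $(a^*,c)$. Thus uncountably many routes survive when $r$ is close to $1$.

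For the explicit example take $N=2K+2$. Then $S_j=1+(-1)^j/(N-1)$, so only two values occur, with ratio $\Lambda=N/(N-2)$. Let $\tau_4<0.0463$ be the sum of the bounds (5.2) over $j\ge4$. The set $\Sigma^+[y^{[4]}]$ has measure at least $0.099+\tau_4$ and consists of 16 bands below $6.2$.

Requiring $\Lambda\nu$ as well as $\nu$ to lie in this set costs at most $16(6.2)(2/N)$. Passing to $\Sigma(a)$ costs at most $2\tau_4$ more. The stable couplings $c=-\nu/S_1$ thus have measure at least
$$0.099-0.0463-199/N>0.01\qquad(N\ge5000)$$
at every $a=a_n$, $n\ge3$. By Fatou's lemma, the couplings that are stable for infinitely many $n$ obey the same bound. They are critical, which completes the proof of (B).

### C. Non-global Coupling of Short Range

Here the modes $j=1,2$ suffice. We first show that the hypothesis of (C) implies
$$2\le S_2/S_1\le4. \tag{5.5}$$
By (4.2), $S_2/S_1$ is a weighted mean of the numbers $4\cos^2(\pi k/N)$, $1\le k\le K$. This gives the upper bound, and also the lower bound when $K\le N/4$. In the remaining case $x=\pi r\in[\pi/2,2\pi/3]$, and
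$$S_2-2S_1=\frac{\sin x}{rN\sin(\pi/N)}\Big(2-\frac{\cos x}{\cos(\pi/N)}\Big)-1\ge\frac{(2-\cos x)\sin x-x}{x}.$$
The numerator decreases on this interval and is positive at $2\pi/3$, which proves (5.5).

It remains to show that, away from a small neighborhood of $0$, the spectrum has no two points whose ratio lies in $[2,4]$.

*Decomposition of $J$.* Fix $a\in[a_n,a_{n+1}]$. Let $J_k$ be the Jacobi matrix obtained by linearizing (3.1) at $u^{(k)}$, so that $J_0=J$. For $k\le n-2$, Sec. III shows that:

- the off-diagonal entries lie in $[0.965,1.035]$;
- the diagonal entries at odd sites lie in $[3.716,4.412]$;
- the diagonal entries at even sites have modulus at most $0.936$.

In particular $0.218\le\zeta_i\le0.279$. Define $P_k$ by $(P_k\eta)_{2t}=\eta_t$ and $(P_k\eta)_{2t+1}=-\zeta_1\eta_t-\zeta_2\eta_{t+1}$. Then $J_kP_k\eta$ vanishes at the odd sites, and
$$P_k^{\mathsf T}J_kP_k=-\theta_kJ_{k+1},\qquad 0<\theta_k=-\lambda T\le0.265 .$$
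With $\Phi_k=P_0\cdots P_{k-1}$ and $\Theta_k=\theta_0\cdots\theta_{k-1}$, we have $\Phi_k^{\mathsf T}J\Phi_k=(-1)^k\Theta_kJ_k$. Let $\mathcal W_k$ be the image under $\Phi_k$ of the sequences supported on odd sites. The decomposition
$$\ell^2=\mathcal W_0\oplus\cdots\oplus\mathcal W_{k-1}\oplus\operatorname{ran}\Phi_k$$
is orthogonal for the quadratic form of $J$.

*The norm.* Write $\|\Phi_k\eta\|^2$ as a sum over bonds of forms $\alpha\eta_t^2+2\beta\eta_t\eta_{t+1}+\alpha'\eta_{t+1}^2$, starting from $\alpha=\alpha'=\frac12$ and $\beta=0$ at $k=0$. Two adjacent bonds with end values $\eta_1,\eta_2$ and middle value $z$ contribute
$$F(z)=\alpha_1\eta_1^2+\alpha_2\eta_2^2+2z(\beta_1\eta_1+\beta_2\eta_2)+\mu z^2,$$
where $\mu$ is the sum of the two inner coefficients. Substituting $z^0=-\zeta_1\eta_1-\zeta_2\eta_2$ gives the coefficients at the next level,
$$\hat\alpha_i=\alpha_i+\zeta_i(\zeta_i\mu-2\beta_i),\qquad \hat\beta=\zeta_1\zeta_2\mu-\zeta_2\beta_1-\zeta_1\beta_2. \tag{5.6}$$
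Since the orbit is even in $t$, $\alpha$ and $\alpha'$ take the same set of values. Let $A_k$ be their minimum. We claim that $A_k$ is nondecreasing and that
$$A_k\le\alpha\le1.13A_k,\qquad 0\le\beta\le0.18A_k. \tag{5.7}$$

Assume this up to level $k$. Then $\zeta_i\mu\ge0.436A_k\ge2\beta_j$, so
$$\alpha_i\le\hat\alpha_i\le\alpha_i+0.176A_k,\qquad 0\le\hat\beta\le0.176A_k .$$
Only the spread of $\hat\alpha$ remains to be bounded.

Under a shift by a multiple of $2^j$, $j\ge1$, (3.9) shows that $u^{(k+1)}$ changes by at most $2.9(0.277)^j$. At odd sites the change is at most $2\zeta$ times this bound. Under any shift it changes by at most $2.9$, and the sum of two neighbors by at most $1.2$. The differential of $\zeta_1$ is $[H_{12}(\mathrm dx+\mathrm dy)+\delta_1\mathrm dx]/d$, and similarly for $\zeta_2$. By (3.8), these shifts therefore change $\zeta_i$ by at most
$$\chi_0=0.0311,\qquad \chi_j=0.0212\,(0.277)^{j-1}\quad(j\ge1).$$
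Let $E_{k,j}$ and $E'_{k,j}$ be the largest changes of the diagonal and the cross coefficients under shifts by multiples of $2^j$. They vanish for $k=0$, and (5.6) gives
$$\begin{aligned}
E_{k+1,j}&\le1.156E_{k,j+1}+0.558E'_{k,j+1}+1.262A_k\chi_j,\\
E'_{k+1,j}&\le0.156E_{k,j+1}+0.558E'_{k,j+1}+1.262A_k\chi_j .
\end{aligned}$$
So $Q=E+0.8E'$ satisfies $Q_{k+1,j}\le1.281Q_{k,j+1}+2.272A_k\chi_j$. Summing the geometric series gives $Q_{k,1}\le0.075A_k$. Hence $E_{k+1,0}\le1.156Q_{k,1}+1.262A_k\chi_0<0.13A_k$, which proves (5.7).

*Lower bounds.* Put $\nu_k=\Theta_k/(2A_k)$, so that $\nu_0=1$ and $\nu_{k+1}\le0.265\,\nu_k$. On $\mathcal W_k$, (5.7) gives $(-1)^k\langle J\xi,\xi\rangle\ge(3.716/1.13)\,\nu_k\|\xi\|^2$. Let $\mathcal U_k=\mathcal W_k+\mathcal W_{k-2}+\cdots$, with $\mathcal U_k=0$ for $k<0$. By Cauchy–Schwarz, summing over these levels costs at most a factor $1-0.265^2$. Thus
$$(-1)^k\langle J\xi,\xi\rangle\ge3.05\,\nu_k\|\xi\|^2\qquad\text{on }\mathcal U_k. \tag{5.8}$$

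*Upper bounds.* Let $1\le k\le n-2$ and $\xi=\Phi_{k-1}(P_{k-1}\eta+\psi)$, with $\psi$ supported on odd sites. Since $3.716/0.265>14$,
$$5.8\,\nu_k\|\xi\|^2-(-1)^k\langle J\xi,\xi\rangle\ge\Theta_k\Big\{\sum_{\rm bonds}\Big[\frac{2.9}{A_k}F(z^0+\psi)+14\psi^2\Big]-\langle J_k\eta,\eta\rangle\Big\}.$$
Because $2.9\mu/A_k\le6.554$, minimizing over $\psi$ bounds each square bracket below by
$$\frac{2.9}{A_k}\,\big[0.68F(z^0)+0.32\min F\big].$$
By (5.7) and $\alpha_i\ge\hat\alpha_i-0.176A_k$, we have $\min F\ge0.79A_k(\eta_1^2+\eta_2^2)$.

The sum over bonds thus dominates a Jacobi form with diagonal at least $5.41$ and off-diagonal entries in $[0,0.36]$. After $J_k$ is subtracted, the diagonal entries are at least $0.998$ and $4.474$ alternately, and the off-diagonal entries have modulus at most $1.035$. This form is positive, since $0.998\times4.474>4(1.035)^2$. Hence $(-1)^k\langle J\xi,\xi\rangle\le5.8\,\nu_k\|\xi\|^2$ on $\operatorname{ran}\Phi_{k-1}$. The same comparison gives $J\le5.41$.

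Now let $\xi=\xi'+\xi''$ with $\xi'\in\operatorname{ran}\Phi_{k-1}$ and $\xi''\in\mathcal U_{k-3}$. For $k\ge3$ we have $3.05\,\nu_{k-3}\ge163\,\nu_k$, and for $k<3$ we have $\xi''=0$. By (5.8),
$$(-1)^k\langle J\xi,\xi\rangle\le\nu_k\big[5.8(\|\xi\|+\|\xi''\|)^2-163\|\xi''\|^2\big]\le6.02\,\nu_k\|\xi\|^2. \tag{5.9}$$

*Gaps.* The space of such $\xi$ is complementary to $\mathcal U_{k-2}$. A bounded self-adjoint operator that is uniformly positive on one subspace and uniformly negative on a complementary one is invertible. To see this, pair the image of $\xi_++\xi_-$ with $\xi_+-\xi_-$.

By (5.8) and (5.9), $(-1)^kJ$ has no spectrum in $(6.02\,\nu_k,\ 3.05\,\nu_{k-2})$ for $2\le k\le n-2$. It has none above $6.02\,\nu_k$ for $k=0,1$. Every point of $\Sigma(a)$ of modulus greater than $6.02(0.265)^{n-3}$ therefore lies in one of the intervals
$$(-1)^k\nu_k\,[3.05,\ 6.02].$$
Two points of the same interval have ratio less than $2$. Two points of equal sign in different intervals have ratio greater than $7$. By (5.5), $-cS_1$ and $-cS_2$ cannot both be such points. This proves the bound in (C). Since $c=0$ is stable along the whole cascade, $\mathcal C_{N,K}=\{0\}$.

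## VI. SUMMARY

We have determined, in two ranges of $r=(2K+1)/N$, the size of the critical set of in-phase period doubling in linearly coupled area-preserving Hénon maps. For global coupling it is, up to sign, the spectrum of a limit-periodic Schrödinger operator, and it has positive measure. Contrary to [10], it does not collapse as soon as the coupling ceases to be global. The portion lost has measure $O((1-r)^\kappa)$, uniformly in $N$, and on the rest the cascade continues to its end at fixed coupling. The collapse to the zero-coupling point does occur for $r\le2/3$ and for nearest-neighbor coupling with $N\ge4$.

The range $2/3<r<r_0$ is not decided in general, and neither $r_0$ nor the bound $N\ge5000$ has been optimized. The results concern linear stability and linear coupling. We have not derived the numerical scaling factors of [6–10].
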